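\documentclass[letterpaper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{An intrinsic characterization of minimal submanifolds of arbitrary dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
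\maketitle

\begin{abstract}
We characterize the simply connected real analytic Riemannian manifolds, of any dimension, that have a minimal isometric immersion into Hilbert space. This solves Chern's problem on the metrics of minimal submanifolds when the codimension is unrestricted. The conditions involve only the Taylor series of the metric at one point. Odd orders contribute no condition, and each even order contributes a convex condition on a single algebraic curvature tensor, an iterated Laplacian of the curvature. The conditions are found by computing the span of products of gradients of harmonic polynomials. Their sufficiency follows from a pointwise inequality for formal harmonic functions. As applications, we show that no finite number of the conditions is enough and that none of them restricts the conformal class. We also determine the curvature and Ricci tensors that a minimal submanifold can have at a point.
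\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geq2$. A smooth map $u=(u_\alpha)$ from $M$ to $\R^N$, or to the real Hilbert space $\ell^2$, is a minimal isometric immersion if
\begin{equation}\label{min}
\Delta u=0,\qquad \sum_\alpha du_\alpha^2=g.
\end{equation}
Not every metric admits such a map. For a symmetric 2-tensor $A$ put
\begin{equation}
(A\wedge A)_{ijkl}=A_{ik}A_{jl}-A_{il}A_{jk}.
\end{equation}
If \eqref{min} holds, the Hessians $A_\alpha=\nabla^2u_\alpha$ have trace zero, and the Gauss equation gives
\begin{equation}\label{gauss}
R=\sum_\alpha A_\alpha\wedge A_\alpha,\qquad \Ric=-\sum_\alpha A_\alpha^2\leq0.
\end{equation}
Chern \cite{chern} asked what other conditions the metric of a minimal submanifold of Euclidean space must satisfy. See \cite{CO} and \cite[Problem 1]{chen3} for discussions of this problem.

For surfaces the answer is known. In a conformal coordinate the functions $\pr_zu_\alpha$ are holomorphic, and
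\begin{equation}
g=\lambda|dz|^2,\qquad \lambda=2\sum_\alpha|\pr_zu_\alpha|^2=\sum_{j,k}\lambda_{jk}z^j\bar z^k,
\end{equation}
so the matrix $(\lambda_{jk})$ is positive semidefinite. By the work of Calabi \cite{calabi1}, \cite{calabi2}, this condition at one point of a simply connected analytic surface is also sufficient, provided $\ell^2$ is allowed as a target. Further results for surfaces, including extensions of Ricci's condition for surfaces in $\R^3$, are in \cite{lawson}. The argument depends on the fact that a sum $\sum|f_\alpha(z)|^2$, with $f_\alpha$ holomorphic, determines the kernel $\sum f_\alpha(z)\overline{f_\alpha(w)}$. In three or more variables, products of harmonic functions satisfy many linear relations, and the corresponding statement is false.

In higher dimensions, intrinsic characterizations have been obtained for hypersurfaces in \cite{CO}, \cite{dCD}. For arbitrary codimension, B.-Y. Chen \cite{chen1}, \cite{chen2} found a family of necessary conditions, expressed by his $\delta$-invariants, and another one was given in \cite{oprea}. The large literature on such inequalities is surveyed in \cite{chen3}. They concern the curvature tensor at a point. As far as we know, no complete set of conditions has been given for $n\geq3$.

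\subsection{Our results}

Fix $p\in M$ and coordinates centered at $p$ in which $g_{ij}(0)=\delta_{ij}$. The Taylor polynomial of order $m$ of $g$ will be denoted by $j^mg$, and the affine space of all such polynomials by $\cJ_m$. Let $\cM_m\subset\cJ_m$ consist of the jets of the metrics induced by minimal immersions of neighborhoods of $0\in\R^n$ into Euclidean spaces of any finite dimension. We write $\cM_m^\circ$ for its interior.

\begin{thm}\label{thm-main}
Let $(M,g)$ be real analytic and simply connected, and let $p\in M$. Then $M$ has a minimal isometric immersion into $\ell^2$ if and only if
\begin{equation}\label{cond}
j^mg\in\overline{\cM_m^\circ}\quad\text{for all }m.
\end{equation}
It has one into $\R^N$ if and only if each $j^mg$ is induced by a minimal immersion into $\R^N$.
\end{thm}

Minimal submanifolds of $\R^N$ are analytic, so this is the natural class of metrics. To turn \eqref{cond} into an intrinsic criterion we have to identify the sets $\cM_m^\circ$. Let $\cR$ be the space of algebraic curvature tensors on $\R^n$, and $\cH_k$ the space of real homogeneous harmonic polynomials of degree $k$. For $k\geq2$ and $P\in\cH_k$ let
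\begin{equation}
Q_k(P)=\sum_{a_1,\ldots,a_{k-2}=1}^n\nabla^2(\pr_{a_1}\cdots\pr_{a_{k-2}}P)\wedge\nabla^2(\pr_{a_1}\cdots\pr_{a_{k-2}}P)\in\cR,
\end{equation}
and let $\cC_k$ be the cone of finite sums of these tensors. The scalar curvature of $Q_k(P)$ is $-|\nabla^kP|^2$. Hence $\cC_k$ has a compact base, and is closed and different from $\cR$.

\begin{thm}\label{thm-jets}
The set $\cM_m^\circ$ is dense in $\cM_m$. Let $m\geq1$, let $j^{m-1}g_0\in\cM_{m-1}^\circ$, and consider the metrics $g$ with $j^{m-1}g=j^{m-1}g_0$.
\begin{itemize}
\item[(i)] If $m$ is odd, then $j^mg\in\cM_m^\circ$ for all such $g$.
\item[(ii)] If $m=2k-2$, there is a nonempty open convex set $\cK\subset\cR$, depending only on $j^{m-1}g_0$, such that
\begin{equation}
j^mg\in\cM_m^\circ\iff(\Delta^{k-2}R)(0)\in\cK.
\end{equation}
If $j^mg\in\cM_m$, then $(\Delta^{k-2}R)(0)\in\overline\cK$. The recession cone of $\cK$ is $\cC_k$.
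\end{itemize}
\end{thm}

Here $R$ is the curvature of $g$, $\Delta=\tr\nabla^2$, and the recession cone is the set of $v$ with $\cK+v\subset\cK$. The space $\cJ_0$ is a point, and truncation maps $\cM_m^\circ$ into $\cM_{m-1}^\circ$, so the theorem describes these sets recursively. We do not obtain a closed formula for $\cK$ when $m>2$. It is given by the system \eqref{Em} of finitely many linear equations for a positive definite matrix, whose coefficients are computed from the jet of the metric. If the dimension $N$ is prescribed, a condition on the rank of this matrix must be added, and we make no claim about convexity in that case.

In section \ref{products} we find the span of the products $dP\,dQ$ of harmonic polynomials of different degrees. Modulo changes of coordinates, it misses exactly one copy of $\cR$ in each even degree. We test a functional that annihilates the products on the harmonic exponentials of Calder\'on \cite{calderon}, as is done for the linearized anisotropic Calder\'on problem in \cite[Theorem 3]{CF}; see also \cite{shar}. The additional point here is to keep track of the two degrees.

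In section \ref{gram} we replace the immersion by the Gram matrix of its Taylor coefficients. This device is due to Calabi \cite{calabi1} and to do Carmo and Wallach \cite{dCW}. Theorem \ref{thm-jets} is proved in section \ref{jets}.

In section \ref{convergence} we prove Theorem \ref{thm-main}. The issue is the convergence of a formal solution of \eqref{min}. When the curvature is constant, the norms of all derivatives of $u$ can be computed exactly; compare the extension theorem of Wallach \cite{wallach}. For a general metric we show instead that a suitable polynomial in $\Delta$, applied to the square of a harmonic function, is again a sum of squares.

Section \ref{application} contains applications. In section \ref{order-two} we work out the first of the conditions. In dimension three, for instance, the $\delta$-invariants give only $\Ric\leq0$, whereas the exact condition on the curvature is $\Scal\leq-\sqrt2\,|\Ric|$.

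\section{Products of gradients of harmonic polynomials}\label{products}

All derivatives in this section are Euclidean, and $\Delta_0$ is the Euclidean Laplacian. We write $du\,dv=\frac12(du\otimes dv+dv\otimes du)$, and $A\wedge B$ for the polarization of $A\wedge A$.

For $m\geq1$, let $\cS_m$ be the space of symmetric 2-tensors on $\R^n$ whose entries are homogeneous polynomials of degree $m$. Let $\cG_m\subset\cS_m$ consist of the tensors $\sum_idx_i\,dv_i$, with $v_i$ homogeneous of degree $m+1$, and let
\begin{equation}
\cL_m=\cG_m+\mathrm{span}\{dP\,dQ:P\in\cH_j,\ Q\in\cH_l,\ j+l=m+2,\ j\neq l\}.
\end{equation}
The linearization of the curvature at the Euclidean metric is
\begin{equation}
\dot R(h)_{ijkl}=-\frac12\left(\pr_i\pr_kh_{jl}+\pr_j\pr_lh_{ik}-\pr_i\pr_lh_{jk}-\pr_j\pr_kh_{il}\right).
\end{equation}
Its kernel on $\cS_m$ is $\cG_m$, by the theorem of Saint-Venant, and a direct computation gives
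\begin{equation}\label{Rdot}
\dot R(du\,dv)=\nabla^2u\wedge\nabla^2v.
\end{equation}
When $m=2k-2$ we define
\begin{equation}
\rho:\cS_m\to\cR,\qquad\rho(h)=\Delta_0^{k-2}\dot R(h).
\end{equation}
For harmonic $u$, $v$ we have $\Delta_0^s(uv)=2^s\la\nabla^su,\nabla^sv\ra$. Together with \eqref{Rdot}, this shows that
\begin{equation}\label{rho}
\rho(\cL_m)=0,\qquad\rho(dP^2)=2^{k-2}Q_k(P),\quad P\in\cH_k.
\end{equation}

\begin{prop}\label{prop-span}
If $m$ is odd, then $\cL_m=\cS_m$. If $m=2k-2$, then $\cL_m=\ker\rho$, and the cone $\cC_k$ spans $\cR$.
\end{prop}

\begin{proof}
A linear functional on $\cS_m$ has the form $h\mapsto\sum C_{ij}(\pr)h_{ij}$, where $C(\xi)$ is a symmetric matrix of homogeneous polynomials of degree $m$. If $b$ is a constant symmetric matrix, its value on the part of degree $m$ of $e^{\xi\cdot x}b$ is $\sum C_{ij}(\xi)b_{ij}$. Suppose that the functional vanishes on $\cL_m$. Since it vanishes on $\cG_m$,
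\begin{equation}\label{divfree}
C(\xi)\xi=0.
\end{equation}
Let $\xi,\nu$ be orthonormal and let $\zeta=\frac12(\xi+i\nu)$. Then $\zeta\cdot\zeta=0$, so the powers of $\zeta\cdot x$ are harmonic, and $\zeta+\bar\zeta=\xi$. The part of degree $m$ of $de^{\zeta\cdot x}\,de^{\bar\zeta\cdot x}$ is
\begin{equation}\label{expand}
\sum_{j+l=m+2}\frac1{j!\,l!}\,d(\zeta\cdot x)^j\,d(\bar\zeta\cdot x)^l,
\end{equation}
and by \eqref{divfree} the functional takes on it the value $\frac14C(\xi)(\nu,\nu)$. Only a term with $j=l$ can contribute to this value.

If $m$ is odd there is no such term. Then $C(\xi)(\nu,\nu)=0$ for all $\nu\perp\xi$, which with \eqref{divfree} gives $C=0$.

Let $m=2k-2$. Rotating the pair $\xi,\nu$ in its plane multiplies $\zeta$ by a number of modulus one, and leaves the term $j=l$ of \eqref{expand} unchanged. So $C(\xi)(\nu,\nu)$ is a function $\kappa$ of the plane alone. Put $C_2(\xi)=|\xi|^{2-m}C(\xi)$. For linearly independent $\xi,\eta$, using \eqref{divfree} once more, we get
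\begin{equation}
C_2(\xi)(\eta,\eta)=\kappa(\mathrm{span}\{\xi,\eta\})\left(|\xi|^2|\eta|^2-(\xi\cdot\eta)^2\right)=C_2(\eta)(\xi,\xi).
\end{equation}
The last expression is quadratic in $\xi$, so the entries of $C_2$ are quadratic polynomials. Since $C_2(\xi)\xi=0$, the functional defined by $C_2$ vanishes on $\cG_2$. If now $\rho(h)=0$, then $\Delta_0^{k-2}h\in\cG_2$, and
\begin{equation}
\sum_{i,j}C_{ij}(\pr)h_{ij}=\sum_{i,j}(C_2)_{ij}(\pr)\Delta_0^{k-2}h_{ij}=0.
\end{equation}
This proves that $\ker\rho\subset\cL_m$. The opposite inclusion is in \eqref{rho}.

Finally, let $S\in\cR$ be orthogonal to $\cC_k$. For $P=\mathrm{Re}\,(\zeta\cdot x)^k$, the tensor $Q_k(P)$ is a nonzero multiple of $(\xi\wedge\nu)\otimes(\xi\wedge\nu)$. All sectional curvatures of $S$ therefore vanish, and $S=0$.
\end{proof}

For a metric $g$, let $\beta_gh=\mathrm{div}\,h-\frac12d\tr h$ be the Bianchi operator, and let $\beta_0$ be the Euclidean one. We have
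\begin{equation}\label{bianchi}
\beta_gg=0,\qquad\beta_g(du\,dv)=\frac12\left(\Delta_gu\;dv+\Delta_gv\;du\right).
\end{equation}

\begin{lem}\label{lem-span}
Let $h\in\cS_m$ satisfy $\beta_0h=0$. Then $h$ is a sum of products $dP\,dQ$ of homogeneous harmonic polynomials whose degrees add up to $m+2$. If $m$ is odd, or if $m$ is even and $\rho(h)=0$, the two degrees can be taken to be different in every term.
\end{lem}

\begin{proof}
By Proposition \ref{prop-span} and \eqref{rho}, $h$ is a sum of this kind plus a tensor $\sum dx_i\,dv_i$. Applying $\beta_0$ gives $\Delta_0v_i=0$. The last tensor is thus also a sum of products, with degrees $1$ and $m+1$.
\end{proof}

\section{Reduction to a Gram matrix}\label{gram}

Here we will express membership in $\cM_m$ by a system of linear equations. We identify a metric with its Taylor series at $0$.

Let $P\in\cH_j$. The operator $\Delta_0$ maps the homogeneous polynomials of degree $d+2$ that are divisible by $|x|^2$ bijectively onto those of degree $d$. There is therefore a unique formal series
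\begin{equation}
P^g=P+O(|x|^{j+1}),\qquad\Delta_gP^g=0,
\end{equation}
for which $P^g-P$ is divisible by $|x|^2$. Its term of degree $j+d$ depends polynomially on $j^dg$. Fix a basis $(P_a)$ of $\bigoplus_{j\geq1}\cH_j$ consisting of homogeneous polynomials and beginning with $x_1,\ldots,x_n$. Write $|a|$ for the degree of $P_a$. The lowest order term of a formal $g$-harmonic series is a harmonic polynomial, so every such series that vanishes at $0$ has a unique expansion $\sum c_aP_a^g$.

For a real symmetric matrix $\Gamma=(\Gamma_{ab})_{|a|,|b|\leq m+1}$ let
\begin{equation}
\Phi_g(\Gamma)=\sum_{a,b}\Gamma_{ab}\,dP_a^g\,dP_b^g,
\end{equation}
and consider the system
\begin{equation}\label{Em}\tag{$E_m$}
\Phi_g(\Gamma)=g+O(|x|^{m+1}).
\end{equation}
It depends only on $j^mg$. Its part of order zero says that the block $|a|=|b|=1$ of $\Gamma$ is the identity, and from now on we only consider matrices with this property. The entry $\Gamma_{ab}$ first appears in degree $|a|+|b|-2$.

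\begin{lem}\label{lem-gram}
The jet $j^mg$ is induced by a minimal immersion into $\R^N$ if and only if \eqref{Em} has a positive semidefinite solution of rank at most $N$. The jets induced by minimal immersions into $\ell^2$ belong to $\cM_m$.
\end{lem}

\begin{proof}
Suppose a minimal immersion $u$ induces $j^mg$. We may assume that it induces $g$ and that $u(0)=0$. Its Taylor series is $\sum c_aP_a^g$, with $c_a$ in the target space, and $\Gamma_{ab}=\la c_a,c_b\ra$ solves \eqref{Em}. This applies to $\ell^2$ as well.

Conversely, suppose that $\Gamma_{ab}=\la c_a,c_b\ra$, with $c_a\in\R^N$, is a solution. Let $u$ be the Taylor polynomial of degree $m+1$ of $\sum c_aP_a^g$. It is an immersion near $0$, it induces $j^mg$, and its mean curvature is $O(|x|^m)$. Write its image as a graph $y\mapsto(y,f(y))$ over the tangent plane. The minimal surface system can be solved for $\pr_n^2f$, and $f$ satisfies it up to $O(|y|^m)$. By the Cauchy--Kovalevskaya theorem the system has an analytic solution $\tilde f$ with the same Cauchy data as $f$ on $\{y_n=0\}$. Up to degree $m+1$, the Taylor coefficients of $f$ and $\tilde f$ are obtained from these data by the same recursion, so they agree. The map $x\mapsto(y(x),\tilde f(y(x)))$ is a minimal immersion that induces $j^mg$.
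\end{proof}

We will use three elementary properties of the system.

\begin{lem}\label{lem-rules}
\begin{itemize}
\item[(a)] If $g-\Phi_g(\Gamma)=r+O(|x|^{d+1})$ with $r\in\cS_d$, then $\beta_0r=0$.
\item[(b)] There is a linear map $\Theta:\cS_d\to\cG_d$, vanishing on the kernel of $\beta_0$, such that for $h\in\cS_d$
\begin{equation}
\Phi_{g+h}(\Gamma)=\Phi_g(\Gamma)+\Theta(h)+O(|x|^{d+1}).
\end{equation}
\item[(c)] If \eqref{Em} has a solution whose block $|a|,|b|\leq\frac m2+1$ is positive definite, then it has a positive definite solution.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{bianchi} we have $\beta_g(g-\Phi_g(\Gamma))=0$, and (a) is the term of degree $d-1$ of this identity.

In (b), only the terms with $|a|=|b|=1$ change in degree $d$. We have $(\Delta_{g+h}-\Delta_g)x_i^g=-(\beta_0h)_i+O(|x|^d)$. Hence $x_i^{g+h}=x_i^g+v_i+O(|x|^{d+2})$, where $v_i$ is the homogeneous multiple of $|x|^2$ with $\Delta_0v_i=(\beta_0h)_i$. We can take $\Theta(h)=2\sum dx_i\,dv_i$.

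For (c), add a large constant to each diagonal entry with $|a|>\frac m2+1$. These entries do not appear in \eqref{Em}.
\end{proof}

\section{Proof of Theorem \ref{thm-jets}}\label{jets}

Let $\cM_m^+$ be the set of jets for which \eqref{Em} has a positive definite solution. By Lemma \ref{lem-gram}, $\cM_m^+\subset\cM_m$. We will work with this set, and then show that it equals $\cM_m^\circ$.

\subsection{Openness and density}

Let $\Gamma>0$ solve \eqref{Em} for $g$, and let $j^mg'$ be close to $j^mg$. The $m$-jet of $g'-\Phi_{g'}(\Gamma)$ is small and has no constant term. By Lemmas \ref{lem-rules}(a) and \ref{lem-span}, its lowest order term, of degree $d$ say, can be removed by a small change of the entries with $|a|+|b|=d+2$. After at most $m$ such steps we have a solution for $g'$ that is close to $\Gamma$. So $\cM_m^+$ is open.

Now let $\Gamma\geq0$ solve \eqref{Em} for $g$. Add $t>0$ to every diagonal entry with $|a|\geq2$. The resulting matrix $\Gamma_t$ is positive definite, and the $m$-jet of $g-\Phi_g(\Gamma_t)$ is $O(t)$. Let $r$ be its lowest order term. By Lemma \ref{lem-rules}(a),(b) we have $\Theta(r)=0$, so this term is removed if we replace $g$ by $g-r$. The remaining terms are still $O(t)$. After at most $m$ steps we reach an element of $\cM_m^+$ at distance $O(t)$ from $j^mg$. So $\cM_m^+$ is dense in $\cM_m$.

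\subsection{Passing from order $m-1$ to order $m$}

Suppose $j^{m-1}g_0\in\cM_{m-1}^+$. Let $\Gamma^0$ be a positive definite solution of $(E_{m-1})$, extended by zero to the indices of degree $m+1$. Its block $|a|,|b|\leq\frac m2+1$ is positive definite. This block does not contain any entry with
\begin{equation}\label{off}
|a|+|b|=m+2,\qquad|a|\neq|b|.
\end{equation}

Let $m$ be odd and $j^{m-1}g=j^{m-1}g_0$. By Lemmas \ref{lem-rules}(a) and \ref{lem-span}, the term of degree $m$ of $g-\Phi_g(\Gamma^0)$ can be removed by changing the entries \eqref{off}. Lemma \ref{lem-rules}(c) then gives $j^mg\in\cM_m^+$.

Let $m=2k-2$, and put
\begin{equation}
\cF=\{h\in\cS_m:j^m(g_0+h)\in\cM_m^+\},\quad\cF'=\{h\in\cS_m:j^m(g_0+h)\in\cM_m\}.
\end{equation}
By Lemma \ref{lem-rules}(b), the system \eqref{Em} for $g_0+h$ reads
\begin{equation}\label{affine}
\Phi_{g_0}(\Gamma)+\Theta(h)=g_0+h+O(|x|^{m+1}),
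\end{equation}
which is affine in the pair $(\Gamma,h)$. Consequently $t\cF+(1-t)\cF'\subset\cF$ for $0<t\leq1$. If $r$ is the term of degree $m$ of $g_0-\Phi_{g_0}(\Gamma^0)$, then $(\Gamma^0,-r)$ solves \eqref{affine}, so $-r\in\cF$ by Lemma \ref{lem-rules}(c). Thus $\cF$ is nonempty, open and convex, and
\begin{equation}\label{FF}
\cF\subset\cF'\subset\overline\cF.
\end{equation}

We claim that
\begin{equation}\label{invariance}
\cF+\rho^{-1}(\cC_k)\subset\cF.
\end{equation}
Let $(\Gamma,h)$ solve \eqref{affine} with $\Gamma>0$, and let $\rho(h')\in\cC_k$. By \eqref{rho} there are $Y_i\in\cH_k$ with $\rho(h')=\rho(\sum dY_i^2)$. Add the positive semidefinite matrix $\sum Y_i\otimes Y_i$ to the block $|a|=|b|=k$ of $\Gamma$, and replace $h$ by $h+h'$. The error in \eqref{affine} is now $h'-\Theta(h')-\sum dY_i^2$, which lies in $\ker\rho$. By Lemmas \ref{lem-rules}(a) and \ref{lem-span} it can be removed by changing the entries \eqref{off}. Lemma \ref{lem-rules}(c) gives $h+h'\in\cF$, as claimed.

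In particular $\cF=\rho^{-1}(\rho(\cF))$. The map $\rho$ is onto by Proposition \ref{prop-span}, so $\rho(\cF)$ is open and convex. For $g=g_0+h+O(|x|^{m+1})$ we have
\begin{equation}\label{top}
(\Delta_g^{k-2}R_g)(0)=(\Delta_{g_0}^{k-2}R_{g_0})(0)+\rho(h),
\end{equation}
because the terms on the left that contain a derivative of order $m$ of the metric are exactly those of the linearization. We define
\begin{equation}
\cK=(\Delta_{g_0}^{k-2}R_{g_0})(0)+\rho(\cF).
\end{equation}

We can now check by induction that $\cM_m^\circ=\cM_m^+$. For $m=0$ this is clear. If $j^mg_0\in\cM_m^\circ$, then $j^{m-1}g_0\in\cM_{m-1}^\circ=\cM_{m-1}^+$. When $m$ is odd it follows that $j^mg_0\in\cM_m^+$. When $m$ is even, $0$ is an interior point of $\cF'$, so it belongs to $\cF$ by \eqref{FF} and convexity.

This proves the theorem, except for the statement about the recession cone.

\subsection{The recession cone}

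By \eqref{invariance}, the recession cone of $\cK$ contains $\cC_k$. For the other inclusion we use the following lemma, in which $A$ denotes the second fundamental form.

\begin{lem}\label{lem-simons}
Let $s\geq0$ and $B>0$. There is a constant $C=C(n,s,B)$ with the following property. If $|\Delta^iR|\leq B$ for $0\leq i<s$ at a point of a minimal submanifold of some $\R^N$, then at that point
\begin{equation}
|\nabla^sA|+\dist(\Delta^sR,\cC_{s+2})\leq C\left(1+|\Delta^sR|\right)^{\frac12}.
\end{equation}
\end{lem}

\begin{proof}
By induction on $s$ we may assume that $|\nabla^iA|\leq C$ for $i<s$. The identity of Simons \cite{simons} has the form $\Delta A=A*A*A$, where $*$ stands for contractions with the tangent and normal metrics. The curvatures of the tangent and normal bundles are quadratic in $A$, so
\begin{equation}\label{simons}
\Delta\nabla^iA=\sum_{i_1+i_2+i_3=i}\nabla^{i_1}A*\nabla^{i_2}A*\nabla^{i_3}A.
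\end{equation}
The bounds for these contractions do not depend on $N$. Apply $\Delta$ to \eqref{gauss} $s$ times, using \eqref{simons} whenever both derivatives fall on the same factor. Each application raises the highest order of a factor by at most one. We obtain
\begin{equation}\label{DsR}
\Delta^sR=2^s\sum_{\alpha,a_1,\ldots,a_s}(\nabla^s_{a_1\ldots a_s}A)_\alpha\wedge(\nabla^s_{a_1\ldots a_s}A)_\alpha+\cdots.
\end{equation}
Each omitted term has at least four factors $\nabla^iA$, all with $i\leq s$, and at most $2s-2$ derivatives in total. It therefore contains $\nabla^sA$ at most once, and is $O(1+|\nabla^sA|)$. Taking the scalar curvature of both sides gives
\begin{equation}
|\nabla^sA|^2\leq C\left(|\Delta^sR|+1+|\nabla^sA|\right),
\end{equation}
which is the required bound for $\nabla^sA$.

By the Codazzi equation, the Ricci identities and $\tr A=0$, the tensor $\nabla^sA$ is within a distance $C$ of a symmetric traceless one. The normal components of the latter have the form $\nabla^{s+2}Y_\alpha$ with $Y_\alpha\in\cH_{s+2}$. By \eqref{DsR}, $\Delta^sR=2^s\sum Q_{s+2}(Y_\alpha)+O(1+|\nabla^sA|)$.
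\end{proof}

Suppose that $R_0+tR_1\in\cK$ for all $t>0$. These tensors are the values of $\Delta^{k-2}R$ for minimal submanifolds whose metrics all have the same $(m-1)$-jet. The lemma gives $\dist(R_0+tR_1,\cC_k)=O(t^{1/2})$, so $R_1\in\cC_k$. Theorem \ref{thm-jets} is proved.

Lemma \ref{lem-simons} also shows that the closures in \eqref{cond} are harmless.

\begin{lem}\label{lem-closure}
If $j^{2m}g\in\overline{\cM_{2m}}$, then $j^mg\in\cM_m$.
\end{lem}

\begin{proof}
Take minimal immersions whose metrics have $2m$-jets converging to $j^{2m}g$. By Lemma \ref{lem-simons}, the tensors $\nabla^sA(0)$ with $s\leq m-1$ are bounded along the sequence. So are the derivatives of orders $1,\ldots,m+1$ of the immersions at $0$, and hence the Gram matrices constructed in Lemma \ref{lem-gram}. Any limit point of these matrices is a positive semidefinite solution of \eqref{Em} for $g$.
\end{proof}

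\section{Convergence of formal immersions}\label{convergence}

In this section we will prove Theorem \ref{thm-main}. For the Euclidean metric, a harmonic function satisfies $\Delta_0^K(u^2)=2^K|\nabla^Ku|^2$. The following proposition replaces this identity for a general analytic metric.

\begin{prop}\label{prop-est}
Let $g$ be real analytic near $0$ and let $X_1,\ldots,X_n$ be an analytic orthonormal frame. There are constants $\epsilon\in(0,1)$ and $C$ such that
\begin{equation}\label{est}
|X_{a_1}\cdots X_{a_K}u(0)|^2\leq(CK)^{2K}\left[\Big(1+\frac{\epsilon^2}{2K^2}\Delta\Big)^K(u^2)\right](0)
\end{equation}
for all $K\geq1$, all $a_1,\ldots,a_K$, and all real formal series $u$ with $\Delta u=0$. The same constants can be used at all points near $0$.
\end{prop}

Even the positivity of the right hand side requires proof. We will apply the $K$ factors one at a time and complete the square after each of them.

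\subsection{Completing the square}

Let $L=K/\epsilon$, where $\epsilon$ will be chosen later, and put
\begin{equation}
\Delta_L=L^{-2}\Delta,\qquad D_0=1,\qquad D_a=L^{-1}X_a,\quad a=1,\ldots,n.
\end{equation}
Let $\E=\R^{n+1}$, with standard basis $e_0,\ldots,e_n$ and matrix units $E_{ab}$. For $0\leq j\leq K$ we will construct a formal series $V_j$ with values in $\E^{\otimes j}$ such that
\begin{equation}\label{Vj}
\Big(1+\frac12\Delta_L\Big)^j(u^2)=|V_j|^2,\qquad\Delta_LV_j=\sum_{a=0}^n\omega_aD_aV_j.
\end{equation}
The $\omega_a$ are analytic matrix functions that depend on $j$ and $L$, but not on $u$. We start with $V_0=u$ and $\omega_a=0$.

Suppose that \eqref{Vj} holds for some $j<K$. Let
\begin{equation}
W=\sum_{a=0}^nD_aV_j\otimes e_a,\qquad c=\frac12\sum_{a=0}^n\left(\omega_a\otimes E_{0a}+\omega_a^t\otimes E_{a0}\right).
\end{equation}
Then
\begin{equation}
\Big(1+\frac12\Delta_L\Big)|V_j|^2=|W|^2+\la V_j,\Delta_LV_j\ra=\la(I+c)W,W\ra.
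\end{equation}
We will see that $\|c\|\leq\frac12$ near $0$. Using the binomial series, define
\begin{equation}
S=(I+c)^{\frac12},\qquad T=(I+c)^{-\frac12},\qquad V_{j+1}=SW.
\end{equation}
The first identity in \eqref{Vj} then holds for $j+1$.

To find the equation for $V_{j+1}$, note that for $b\geq1$
\begin{equation}
\Delta_LD_bV_j=\sum_{a=0}^n\Big(\omega_aD_aD_b+\omega_a[D_b,D_a]+(D_b\omega_a)D_a\Big)V_j+[\Delta_L,D_b]V_j.
\end{equation}
The commutator $[X_b,X_a]$ is a combination of the $X_p$, and $[\Delta,X_b]$ is a combination of the $X_pX_q$ and the $X_p$, with analytic coefficients. Writing $\omega_a$ also for $\omega_a\otimes I$, we get
\begin{equation}\label{eqW}
\Delta_LW=\sum_{a=0}^n\tilde\omega_aD_aW,\qquad\tilde\omega_a=\omega_a+L^{-1}\theta_a.
\end{equation}
Here $\theta_a$ is a sum of a fixed number of terms $\varphi\,Z\otimes E_{pq}$. In each of them $Z$ is one of $I$, $\omega_b$, $\pr_i\omega_b$, and $\varphi$ is one of finitely many fixed analytic functions, possibly multiplied by $L^{-1}\leq1$. Substituting $W=TV_{j+1}$ in
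\begin{equation}
\Delta_LV_{j+1}=S\Delta_LW+2\sum_{a=1}^n(D_aS)D_aW+(\Delta_LS)W,
\end{equation}
we find that $V_{j+1}$ satisfies the second identity in \eqref{Vj} with the coefficients
\begin{align}
\omega_a'&=S\tilde\omega_aT+2(D_aS)T,\qquad a=1,\ldots,n,\label{rec1}\\[5pt]
\omega_0'&=S\tilde\omega_0T+\sum_{a=1}^n\left(S\tilde\omega_a+2D_aS\right)(D_aT)+(\Delta_LS)T.\label{rec2}
\end{align}

\subsection{A majorant for the coefficients}

We have to show that the coefficients remain small during $K=\epsilon L$ steps. Every term of $\omega_a'-\omega_a$ carries a factor $L^{-1}$, except for $[S,\omega_a]T$. This term is small too, because the part of $\omega_a$ that acts on any one factor of $\E^{\otimes j}$ has size $O(L^{-1})$. To use this, we combine Cauchy's method of majorants with a record of the factors on which an operator acts, as in the commutator estimates for quantum spin systems \cite[Section 6.2]{BR}.

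Let $\tau_1,\tau_2,\ldots$ be commuting variables subject to $\tau_i^2=\tau_i$, and put
\begin{equation}
\tau_J=\prod_{i\in J}\tau_i,\qquad\sigma_j=L^{-1}(\tau_1+\cdots+\tau_j).
\end{equation}
Let $G(z,\sigma)$ be a power series with nonnegative coefficients that converges at $(2n\epsilon,2\epsilon)$. Since $j/L\leq\epsilon$, we can expand
\begin{equation}\label{Gexp}
G(x_1+\cdots+x_n,\sigma_j)=\sum_\gamma\sum_{J\subset\{1,\ldots,j\}}G_{\gamma,J}\,x^\gamma\tau_J.
\end{equation}
For a function $b$ with values in the operators on $\E^{\otimes j}$, we write $b\prec G$ if
\begin{equation}
b(x)=\sum_{\gamma,J}x^\gamma b_{\gamma,J},\qquad\|b_{\gamma,J}\|\leq G_{\gamma,J},
\end{equation}
where $b_{\gamma,J}$ acts only on the factors with index in $J$, and the norm is the operator norm. For operators on $\E^{\otimes(j+1)}$ we write $b\prec'G$ if the same holds, with the numbers $G_{\gamma,J}$ from \eqref{Gexp}, but with every $b_{\gamma,J}$ allowed to act on the last factor as well. Coefficientwise inequalities between scalar series will be denoted by $\ll$.

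Both relations are compatible with sums, products and transposes, and $\pr_ib$ is majorized by $G_z$ if $b$ is majorized by $G$. We need two more rules. The first is
\begin{equation}\label{rule1}
b\prec F,\quad b'\prec'G\quad\Longrightarrow\quad[b',b\otimes I]\prec'2L^{-1}\sigma F_\sigma G_\sigma.
\end{equation}
Indeed, two terms commute unless their sets $J$ have an index $i$ in common. The part of $F(z,\sigma_j)$ that contains $\tau_i$ is $\ll L^{-1}\tau_iF_\sigma(z,\sigma_j)$, and likewise for $G$. We multiply these bounds and use $\sum_iL^{-2}\tau_i^2=L^{-1}\sigma_j$. The second rule is
\begin{multline}\label{rule2}
b_0\prec F,\quad b_1\prec'F_\sigma,\quad b_2\prec'\tfrac12F_{\sigma\sigma}\\[5pt]
\Longrightarrow\quad b_0\otimes I+L^{-1}b_1+L^{-2}b_2\prec F\ \text{ on }\E^{\otimes(j+1)}.
\end{multline}
It follows from the Taylor expansion of $F(z,\sigma_j+L^{-1}\tau_{j+1})$ around $\sigma_j$.

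Suppose now that $\omega_a\prec F$ for all $a$, where $F(z,0)=0$. Then $c\prec'(n+1)F$, and
\begin{equation}\label{ST}
S,\,T\prec'G,\qquad G=\left(1-(n+1)F\right)^{-1}.
\end{equation}
By \eqref{rec1} and \eqref{rec2}, $\omega_a'=\omega_a\otimes I+L^{-1}b_1+L^{-2}b_2$. The function $b_1$ is a sum of a fixed number of the terms
\begin{equation}
L[S,\omega_b]T,\qquad S\theta_bT,\qquad(X_bS)T,\qquad S\omega_b(X_bT),
\end{equation}
and $b_2$ is a sum of a fixed number of the terms
\begin{equation}
S\theta_b(X_bT),\qquad(X_bS)(X_bT),\qquad(\Delta S)T.
\end{equation}
We bound them using \eqref{rule1}, \eqref{ST} and the description of $\theta_b$. Each of the finitely many convergent series in $z$ and $F$ that occur as factors is dominated, as is their sum, by
\begin{equation}
H=\frac\Lambda{1-\Lambda(z+F)}
\end{equation}
for a large constant $\Lambda\geq n+1$. This constant depends only on the metric and the frame, and not on $F$, $j$ or $L$. The result is
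\begin{equation}\label{b12}
b_1\prec'H\left(1+F_z+\sigma F_\sigma^2\right),\qquad b_2\prec'H\left((1+F_z)^2+F_{zz}\right).
\end{equation}

We choose $F$ to be the solution of
\begin{equation}\label{eqF}
F_\sigma=2H\left(1+F_z+\sigma F_\sigma^2\right),\qquad F(z,0)=0.
\end{equation}
Near $\sigma=0$ the equation can be solved for $F_\sigma$, so the Cauchy--Kovalevskaya theorem gives a convergent solution. Comparing powers of $\sigma$ in \eqref{eqF} shows that its coefficients are nonnegative. We have $F_\sigma\gg2H(1+F_z)$ and $\pr_zH=H^2(1+F_z)$. Differentiating the first relation in $z$ and in $\sigma$, and using $H\gg1$, gives
\begin{equation}\label{Fss}
F_{\sigma z}\gg(1+F_z)^2+F_{zz},\qquad\tfrac12F_{\sigma\sigma}\gg HF_{\sigma z}.
\end{equation}
Finally, fix $\epsilon$ so small that $F$ converges at $(z,\sigma)=(3n\epsilon,3\epsilon)$ and that $\Lambda(z+F)\leq\frac12$ there. All the majorants above then converge where required.

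By \eqref{b12}, \eqref{eqF} and \eqref{Fss}, the hypotheses of \eqref{rule2} hold, so $\omega_a'\prec F$. By induction, $\omega_a\prec F$ for every $j\leq K$. Setting all $\tau_i=1$, we see that $\|c\|\leq\frac12$ and $\|T\|\leq2$ on the complex polydisc $\{|x_i|\leq\epsilon\}$ at every step. This completes the construction of the $V_j$.

\begin{proof}[Proof of Proposition \ref{prop-est}]
Let
\begin{equation}
U_j=\sum_{a_1,\ldots,a_j=0}^nD_{a_j}\cdots D_{a_1}u\;e_{a_1}\otimes\cdots\otimes e_{a_j}.
\end{equation}
Then $U_j=B_jV_j$, where $B_0=1$ and
\begin{equation}
B_{j+1}=\Big(B_j\otimes I+\sum_{a=1}^n(D_aB_j)\otimes E_{a0}\Big)T.
\end{equation}
We estimate $B_j$ on the polydisc of radius $\epsilon(1-\frac j{2K})$. Consecutive radii differ by $\frac1{2L}$, so by Cauchy's inequality each step increases the supremum by at most a fixed factor. Hence $|U_K(0)|\leq C^K|V_K(0)|$. Multiplying by $L^K$ and using \eqref{Vj}, we obtain \eqref{est}. The constants depend only on bounds for the holomorphic extensions of the metric and the frame, so they are locally uniform.
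\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

The conditions are necessary by Lemma \ref{lem-gram} and the density statement in Theorem \ref{thm-jets}.

Suppose \eqref{cond} holds. By Lemmas \ref{lem-closure} and \ref{lem-gram}, for each $m$ there is a formal series $u^m=\sum c_aP_a^g$, with values in some $\R^{N_m}$, such that
\begin{equation}
u^m(0)=0,\qquad\Delta u^m=0,\qquad\sum_\alpha(du_\alpha^m)^2=g+O(|x|^{m+1}).
\end{equation}
Under the hypothesis of the second part of the theorem we can take $N_m=N$. Taking the trace gives $\Delta|u^m|^2=2n+O(|x|^{m+1})$. It follows that
\begin{equation}
\left[\Big(1+\frac{\epsilon^2}{2K^2}\Delta\Big)^K|u^m|^2\right](0)=\frac{n\epsilon^2}K,\qquad2K-2\leq m.
\end{equation}
We apply Proposition \ref{prop-est} to the components of $u^m$ and add the results. With a new constant, independent of $m$ and $N_m$,
\begin{equation}\label{apriori}
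|X_{a_1}\cdots X_{a_K}u^m(0)|\leq C^KK!,\qquad2K-2\leq m.
\end{equation}
In the analytic coordinates $y\mapsto\exp(\sum y_aX_a)(p)$, the part of degree $K$ of $u^m$ is $\frac1{K!}(\sum y_aX_a)^Ku^m(0)$. The Taylor coefficients therefore satisfy $|u_\gamma^m|\leq(nC)^{|\gamma|}$ whenever $2|\gamma|-2\leq m$.

Along a subsequence, all the inner products $\la u_\gamma^m,u_{\gamma'}^m\ra$ converge. The limits form the Gram matrix of a family of vectors $u_\gamma\in\ell^2$, which can be taken in $\R^N$ if $N_m=N$. The series $u=\sum u_\gamma y^\gamma$ converges near $p$. Every Taylor coefficient of $\sum du_\alpha^2$, and the squared norm of every Taylor coefficient of $\Delta u$, is a finite linear combination of the inner products. Passing to the limit shows that $u$ solves \eqref{min} near $p$.

The bound \eqref{apriori} holds, for all $K$, for any analytic germ of a solution of \eqref{min} at any point of $M$, with locally uniform constants. Such a germ extends to a ball whose radius is locally bounded from below, and the extension solves \eqref{min} by analyticity. So $u$ can be continued along every path. Since $M$ is simply connected, the monodromy theorem gives a solution on all of $M$. \qed

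\section{An application to obstructions of finite order}\label{application}

The metric of a minimal surface in $\R^3$ satisfies an identity, Ricci's condition, and is characterized by conditions of finite order where its curvature does not vanish. Neither feature survives when the codimension is unrestricted.

\begin{thm}\label{thm-app}
Let $n\geq2$ and $m\geq0$.
\begin{itemize}
\item[(i)] A polynomial on $\cJ_m$ that vanishes for all minimal submanifolds of Euclidean spaces is zero.
\item[(ii)] There is an analytic metric on a ball whose $m$-jet at every point belongs to $\cM_m$, and for which no nonempty open subset has a minimal isometric immersion into $\ell^2$.
\item[(iii)] For every metric $g$ there is a polynomial $\phi$, with $\phi(0)=1$, such that $j^m(\phi(|x|^2)g)\in\cM_m^\circ$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) holds because $\cM_m^\circ$ is not empty.

For (ii), choose $k\geq2$ with $2k-3\geq m$, and a jet in $\cM_{2k-3}^\circ$. The corresponding convex set $\cK$ has recession cone $\cC_k\neq\cR$, so $\overline\cK\neq\cR$. By \eqref{top} and the surjectivity of $\rho$, the jet extends to a polynomial metric with $(\Delta^{k-2}R)(0)\notin\overline\cK$. On a small ball, all $m$-jets of this metric lie in $\cM_m^\circ$. If an open subset had a minimal isometric immersion into $\ell^2$, so would the ball, by Theorem \ref{thm-main}. This contradicts Lemma \ref{lem-gram} and Theorem \ref{thm-jets}(ii).

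We prove (iii) by induction on $m$. No change is needed at odd orders. At order $m=2k-2$, multiply the metric by $1+t|x|^m$. By \eqref{top} this adds $tR_1$ to $(\Delta^{k-2}R)(0)$, where $R_1=\rho(|x|^m\sum dx_i^2)$. The tensor $R_1$ is $O(n)$-invariant and has scalar curvature $-(n-1)\Delta_0^{k-1}|x|^m<0$. The cone $\cC_k$ is $O(n)$-invariant and has interior points, by Proposition \ref{prop-span}. The average of an interior point over $O(n)$ is again an interior point, and is a positive multiple of $R_1$. So $R_1$ is interior to the recession cone of $\cK$, and the new value of $(\Delta^{k-2}R)(0)$ lies in $\cK$ when $t$ is large.
\end{proof}

\section{The case of order two}\label{order-two}

We end by making the first condition explicit. Recall that $S\in\cR$ has nonnegative curvature operator of the second kind (see \cite{BK}) if
\begin{equation}
\sum_{i,j,k,l}S_{ijkl}A_{il}A_{jk}\geq0
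\end{equation}
for all symmetric $A$ with trace zero. Our signs are such that the round sphere has this property.

\begin{thm}\label{thm-two}
A tensor $R\in\cR$ is the curvature, at some point, of a minimal submanifold of a Euclidean space if and only if $\la R,S\ra\leq0$ for every $S\in\cR$ with nonnegative curvature operator of the second kind.

A symmetric form with eigenvalues $-r_1,\ldots,-r_n$ is the Ricci tensor, at some point, of such a submanifold if and only if all $r_i\geq0$ and
\begin{equation}\label{polygon}
\sqrt{r_i}\leq\sum_{j\neq i}\sqrt{r_j},\qquad i=1,\ldots,n.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{gauss}, the curvature of a minimal submanifold lies in $\cC_2$. Conversely, let $R=\sum A_\alpha\wedge A_\alpha$ with $\tr A_\alpha=0$. The graph of the functions $\frac12A_\alpha(y,y)$ has mean curvature $O(|y|^2)$. As in Lemma \ref{lem-gram}, there is a minimal graph with the same 3-jet, and its curvature at $0$ is $R$. Since $\cC_2$ is closed and
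\begin{equation}
\la S,A\wedge A\ra=-2\sum_{i,j,k,l}S_{ijkl}A_{il}A_{jk},
\end{equation}
the first statement follows from the Hahn--Banach theorem.

For the second, let $A_{ij}\in\R^N$ be the entries of the second fundamental form in an orthonormal eigenbasis of the Ricci tensor. Then $r_i=\sum_j|A_{ij}|^2$. Because $\sum A_{jj}=0$,
\begin{equation}
(A_{11},A_{12},\ldots,A_{1n})=\sum_{j=2}^n(-A_{jj},0,\ldots,0,A_{1j},0,\ldots,0),
\end{equation}
with $A_{1j}$ in position $j$. The left side has norm $\sqrt{r_1}$, and the $j$-th term on the right has norm at most $\sqrt{r_j}$. This is \eqref{polygon} for $i=1$, and the other cases are the same. Conversely, if \eqref{polygon} holds, there is a closed plane polygon, possibly degenerate, with side vectors $w_i\in\R^2$ of lengths $\sqrt{r_i}$. The form $A_{ij}=\delta_{ij}w_i$ has trace zero and gives the required Ricci tensor.
\end{proof}

When $n=3$ the Ricci tensor determines the curvature. By Heron's formula, the conditions $r_i\geq0$ and \eqref{polygon} are then equivalent to
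\begin{equation}
\Scal\leq-\sqrt2\,|\Ric|.
\end{equation}
For example, a three-manifold whose Ricci tensor has the eigenvalues $-1,-1,-5$ at some point cannot be immersed minimally and isometrically in any Euclidean space.

\end{document}
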